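\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gbar}{\overline{G}}

\title{The Price of Endogenous Best Execution:\\ Limits and Design of Fair Trade-Intent Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trade-intent auction is fair if no trader receives less than a separate auction for its order would deliver. Only the solvers know this benchmark. We determine, up to logarithmic factors, the share of the gains from fair batching that a mechanism can guarantee when it must elicit the benchmark. If the benchmark is known, or if there are only two solvers, all the gains are attainable. With $m\ge3$ solvers whose types are independent, $n$ orders, and batches of at most $d$ orders, the share is $1/\min\{m,d,\sqrt n\}$. This holds both for total surplus and for the value returned to traders. The impossibility covers every fair equilibrium of every voluntary mechanism without an expected deficit. The matching mechanisms work for general execution technologies. One of them is a deterministic, prior-free, strategy-proof auction with a single batch winner, whose guarantee of $1/m$ no combinatorial auction can improve by more than a constant. Our mechanisms compensate the solvers that batching displaces. Without rewards of this kind, the share can be of order $1/n$ even with three solvers and batches of two orders.
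\end{abstract}

\section{Introduction}

Many traders on blockchains leave the execution of their orders to intermediaries, called solvers, who are selected by auction. A solver can often do better by executing several orders together, for instance by matching them against one another. This argues for a combinatorial auction. But the traders want different assets, and a surplus in one asset cannot readily make up for a shortfall in another. The most valuable batch may therefore harm one of its traders. A best-execution rule would prevent this, if the auctioneer knew what each order could obtain on its own.

\citet{CH} formulate this problem and propose the \emph{fair combinatorial auction}, which builds the benchmark from the solvers' own bids. CoW Protocol adopted the design in May 2025 and has about twenty active solvers \citep{Zhang}. The theory, however, covers two orders, two solvers, one parametric technology, and a few auction formats. In that setting, Canidio and Henneke find that the format that protects both traders returns less value to them, and they attribute the loss to the need to elicit the benchmark. The general question behind their comparison is open. Across all mechanisms, and in markets of any size, how much is lost because best execution is private information?

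This paper answers that question. There are $n$ orders and $m$ solvers. Each solver privately knows what it can produce for each order alone and for arbitrary batches of up to $d$ orders. We call an outcome fair if every trader receives at least the second-highest \emph{true} stand-alone output for its order, which is what a separate second-price auction would deliver. The \emph{fair gains from batching} are the additional output of the best fair assignment, relative to separate auctions. A designer who knows the benchmark can obtain all of these gains. Any shortfall is thus due to elicitation, and we call the factor lost the \emph{price of endogenous best execution}.

Our main result, Theorem~\ref{thm:main}, is that with independent types and at least three solvers the worst-case price is
\[
\min\{m,\ d,\ \sqrt n\},
\]
up to factors logarithmic in the size of the market and in the dispersion of the gains. The same expression governs the value that can be returned to traders.

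The loss has the following source. A solver that reveals a good stand-alone price raises the benchmark. This can disqualify a rival's batch and push the rival toward orders that the first solver needs. Solvers must therefore be paid to reveal their prices. Many solvers may each be able to secure a batch by concealment, although only one of them can be served once all have spoken. Their claims then exceed the surplus available to pay them. The designer can reduce the claims only by giving up most batching. With two solvers this conflict does not arise, and the price is one.

The matching mechanisms treat the profit that a solver would earn in separate auctions as an entitlement. The solver receives it even when a rival's batch takes the order away, and the batch pays for it.
\begin{itemize}
\item The \textbf{compensated batch auction} lets one solver batch. It is deterministic and strategy-proof, uses no information about the environment, and obtains a share $1/m$ of the fair gains at every profile of types.
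\item The \textbf{surrogate auction} lets a random sample of solvers batch. It assigns orders as if the sampled solvers had other types, which they choose at prices derived from an optimal transport problem. It uses the distribution of types, and its guarantee does not depend on the number of solvers.
\end{itemize}

Two further results show why these ingredients matter. If solvers can earn only from the orders they execute, as in the auctions of \citet{CH}, the loss can be linear in $n$ with three solvers and batches of two orders. And a strategy-proof mechanism that does not know the distribution can lose a factor of order $n^{1/3}$ with batches of two orders, where the surrogate auction loses a logarithm.

After a review of the literature, Section~\ref{sec:model} sets out the model and Section~\ref{sec:examples} treats the cases in which nothing is lost. Section~\ref{sec:price} states the main theorem and gives the lower bound. Section~\ref{sec:mechanisms} constructs the mechanisms. Section~\ref{sec:discussion} examines the role of each assumption. Proofs not given in the text are in the Appendix.

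\subsection{Relevant literature}

The closest work is \citet{CH}. We take from them the asset-by-asset feasibility constraint, the cap on bids, and the comparison with separate auctions. They describe an extension of their auction to many traders but do not analyze its incentives. \citet{Chitra} study entry and effort in an auction for a single intent. \citet{Bachu} and \citet{Yuminaga} measure execution quality, and \citet{Zhang} measures the effects of a change in solver rewards. We know of no earlier bound on the performance of all fair mechanisms, and of no earlier mechanism with fairness and efficiency guarantees for general technologies.

Our lower bounds compare information rents with the available surplus, as do \citet{MS} for bilateral trade and \citet{MP} for public goods. In an ordinary combinatorial auction this comparison causes no difficulty, because the Vickrey--Clarke--Groves (VCG) mechanism is efficient and runs no deficit. The difference here is that one bidder's information determines which bids of its rivals may be accepted. This resembles interdependent values, under which efficiency is generally impossible \citep{JM}. \citet{Eden} obtain approximate efficiency in that setting by randomly separating the bidders who supply information from those who may win. We use the same idea. Their guarantees require values that are increasing and submodular in the signals, whereas here a small increase in one signal can eliminate a rival's bid.

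Solvers can understate their abilities but cannot overstate them. This is partial verification in the sense of \citet{GL}; see \citet{FKV} for its use in combinatorial auctions. Replacing types by identically distributed surrogates is due to \citet{HL}, \citet{HKM}, and \citet{BH}, and our prices are the dual prices of the last paper. In those reductions the agents' matching problems are separate. Ours are linked, because a solver's real type continues to constrain its rivals after it has been replaced. The new steps are a fixed point across these problems and a bound on the resulting interference that holds for every matching. Finally, the division into small and large bundles that yields a square root goes back to \citet{LOS}, and the symmetrization in Proposition~\ref{prop:dominant} is in the spirit of \citet{IMM}.

\section{The model}\label{sec:model}

There is a set $N$ of $n\ge2$ orders, each placed by a different trader, and there are $m\ge2$ solvers. Trader $j$ values only the asset that its order requests. Solvers are risk neutral and value every asset at its notional price. We measure all quantities at these prices, and write $x^+=\max\{x,0\}$.

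\paragraph{Execution frontier.}
A \emph{batch} $B=(S,y)$ consists of a set $S\subseteq N$ of at least two orders and an output $y_j\ge0$ for each $j\in S$. A \emph{plan} is a set of batches with disjoint sets of orders. The type of solver $i$ is $t_i=(s_i,\mathcal P_i)$. Here $s_{ij}\ge0$ is its \emph{stand-alone frontier} for order $j$, the output it produces by executing that order alone. The family $\mathcal P_i$ of plans is finite, nonempty, and closed under taking subsets. A solver can carry out one of its plans and, in addition, execute any other orders individually.

\begin{ass}[Complementarity]\label{ass:comp}
Every batch $(S,y)$ of solver $i$ satisfies $y_j\ge s_{ij}$ for all $j\in S$.
\end{ass}

This is the condition $g\ge1$ of \citet{CH}, whose baseline technology is a special case with $n=m=2$. A batch can still be far worse for a trader than what \emph{other} solvers could offer.

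Type $t_i'$ is \emph{weaker} than $t_i$ if $s_i'\le s_i$ and every plan of $t_i'$ has a counterpart in $\mathcal P_i$ with the same sets of orders and weakly larger outputs. Every type is weaker than itself.

\paragraph{Feasibility constraint.}
An \emph{outcome} assigns orders to solvers, individually or in batches. It specifies a promised output $\hat y_j$ for each order, a delivery $x_j$ to each trader, and a payment $\rho_i\in\mathbb R$ to each solver. An unassigned order has output zero. Assets cannot be converted for the benefit of a trader, and there are no inventories beyond the frontiers, so
\[
0\le x_j\le \hat y_j \qquad\text{for every } j.
\]
Solvers accept any asset, so the undelivered amounts can be used to pay them.

\paragraph{Payoffs.}
A solver executes its orders in the prescribed groups, using its most productive plan that meets the promises. Let $y_j\ge\hat y_j$ be the actual output. The solver hands over $\hat y_j$ and keeps the excess, which the designer does not observe. Its payoff is
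\[
\pi_i=\rho_i+\sum_{j\text{ executed by }i}(y_j-\hat y_j).
\]
Trader $j$'s payoff is $x_j$.

\paragraph{Information.}
An \emph{environment} specifies for each solver a distribution $F_i$ with finite support $T_i$. Types are private and independent across solvers. The components of one solver's type may be related in any way. We write $d$ for the size of the largest batch. The designer may know the environment; we indicate when a mechanism does not use it.

\paragraph{Mechanism.}
A mechanism is any game form that ends in an outcome. It may be random and have several rounds. A type cannot use a strategy whose promises it may be unable to keep, and verification of bids may rule out further strategies. We require only that a type can use every strategy available to a weaker type.

In the \emph{direct} mechanisms that we construct, a solver may report any type weaker than its own. Thus it can shade or withhold bids, but cannot bid beyond its frontier. \citet{CH} obtain the same cap from the risk that an order is canceled. A direct mechanism is \emph{strategy-proof} if truthful reporting is optimal against all reports of the rivals.

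\paragraph{Fairness.}
At a profile $t$, let $b_j(t)$ and $r_j(t)$ be the highest and the second-highest of $s_{1j},\dots,s_{mj}$. Under truthful bidding, a separate second-price auction for order $j$ produces $b_j(t)$ and delivers $r_j(t)$. We call $r(t)$ the \emph{benchmark}.

\begin{defn}[Admissible mechanism]
A mechanism, together with a Bayes--Nash equilibrium of it, is \emph{admissible} if:
\begin{itemize}
\item it is \emph{fair}: $x_j\ge r_j(t)$ for all $j$ with probability one, where $t$ is the true profile;
\item it is \emph{voluntary}: every type of every solver has a nonnegative expected payoff;
\item it has \emph{no deficit}: $\E\sum_i\rho_i\le\E\sum_j(\hat y_j-x_j)$.
\end{itemize}
\end{defn}

\citet{CH} define their filter in terms of submitted bids and then ask whether, in equilibrium, traders do as well as in separate auctions. Our definition imposes this last property directly. The other two requirements are deliberately weak. The mechanisms of Section~\ref{sec:mechanisms} meet them at every realization.

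\paragraph{Gains from batching.}
A batch $B=(S,y)$ is \emph{eligible} at $t$ if $y_j\ge r_j(t)$ for all $j\in S$. A fair outcome uses only eligible batches. The \emph{gain} of the batch is
\[
w_t(B)=\sum_{j\in S}\bigl(y_j-b_j(t)\bigr).
\]
A plan is eligible if all its batches are, and its gain is the sum of theirs. Let $v_i(S;t)\ge0$ be the largest gain of an eligible plan of solver $i$ that uses only orders in $S$, and let $v_i(t)=v_i(N;t)$. The \emph{fair gains from batching} are
\[
G(t)=\max\Bigl\{\sum_i v_i(S_i;t): S_1,\dots,S_m\subseteq N \text{ disjoint}\Bigr\}.
\]
Write $\Gbar=\E G$, which we assume is positive. The \emph{dispersion} $R=\E[G^2]/\Gbar^2$ is one plus the squared coefficient of variation of $G$.

We measure a mechanism by its surplus and by the value it returns to traders, both relative to separate auctions:
\[
W=\E\sum_j\bigl(y_j-b_j(t)\bigr),\qquad V=\E\sum_j\bigl(x_j-r_j(t)\bigr).
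\]
Orders outside batches contribute at most zero to $W$. An admissible mechanism therefore has $W\le\Gbar$. It also has $V\ge0$, and its no-deficit condition can be written as
\begin{equation}\label{eq:budget}
V+\sum_i\E\pi_i\ \le\ W+\E\sum_j\bigl(b_j(t)-r_j(t)\bigr).
\end{equation}
The \emph{price of endogenous best execution} in an environment is $\Gbar/\sup W$, where the supremum is over admissible mechanisms.

\section{Examples: A known benchmark and two solvers}\label{sec:examples}

We begin with two cases in which private information about execution causes no loss of surplus.

\begin{proposition}\label{prop:known}
Suppose that the designer observes $r(t)$, or that $m=2$. Then a strategy-proof admissible mechanism obtains the gain $G(t)$ at every profile, without using the distribution of types.
\end{proposition}

In the first case the designer runs VCG among the fair assignments, with $r(t)$ as reserve prices. Each solver's payment can be taken out of what its own orders produce above the benchmark, so no asset has to be converted. In the second case the benchmark is the lower of the two stand-alone frontiers. By Assumption~\ref{ass:comp}, every batch is then eligible.

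The proposition identifies $\Gbar$ as the right standard for measuring the cost of elicitation. It also shows that this cost, measured in surplus, is absent from any model with two solvers. With three, one solver's disclosure can disqualify another's batch.

\section{The price of endogenous best execution}\label{sec:price}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For all $m\ge3$, $d\ge3$, and $n\ge14$, there is an environment with at most $m$ solvers, at most $n$ orders, batches of at most $d$ orders, two types per solver, and $R\le2$, in which every admissible mechanism satisfies
\[
\max\{W,V\}\ \le\ \frac{17\,\Gbar}{\min\{m,d,\sqrt n\}}.
\]
\item[(ii)] In any environment, let
\[
\alpha=\min\Bigl\{m,\ 35\,d\ln(5nR),\ 35\sqrt{n\ln(5R)}\Bigr\}.
\]
There is an admissible mechanism with $W\ge\Gbar/\alpha$, and there is an admissible mechanism with
\[
V\ \ge\ \frac{\Gbar}{4\alpha\ln(64Rm^4)}.
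\]
Both balance the budget exactly and give all solvers nonnegative payoffs at every realization.
\end{enumerate}
\end{theorem}

In particular, among environments with $R\le2$ and unrestricted batch sizes, the worst-case price is $\min\{m,\sqrt n\}$ up to a constant factor. The rest of this section proves part~(i), and Section~\ref{sec:mechanisms} develops part~(ii).

Call an environment \emph{binary} if each solver either has a single type with no batches, or is \emph{weak} with probability $1/3$ and \emph{strong} with probability $2/3$, where these types are related as follows. Each batch of the weak type yields $1$ on one of its orders and $0$ on the others. The strong type has the same plans with $2$ in place of $1$, and has weakly higher stand-alone frontiers.\footnote{The zeros are a normalization. Adding a constant to all stand-alone and batch outputs for an order changes neither eligibility nor gains.} Let $\nu(t)$ be the largest total number of batches that strong solvers can execute in a fair outcome at $t$.

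\begin{lemma}\label{lem:rent}
Consider a binary environment in which $\sum_jb_j(t)\le\delta$ at every profile. Every admissible mechanism satisfies $W\le4\E\nu+\delta$ and $V\le2\E\nu+\delta$.
\end{lemma}

\begin{proof}
Let $a_i$ be the expected number of batches that solver $i$ executes when weak. Then $Y=\frac13\sum_ia_i$ is the expected number of batches executed by weak solvers. A strong solver can follow the strategy of its weak type. By independence it then faces the same distribution of outcomes, and it keeps one more unit from each batch. Since the weak type's payoff is nonnegative, the strong type's equilibrium payoff is at least $a_i$. Hence $\sum_i\E\pi_i\ge\frac23\sum_ia_i=2Y$.

On the other hand, $W\le Y+2\E\nu$. Substituting both inequalities in \eqref{eq:budget} gives $V+Y\le2\E\nu+\delta$. Both claims follow because $V$ and $Y$ are nonnegative.
\end{proof}

Each unit of surplus obtained from a weak solver costs two units of rent. Weak solvers can therefore be served only to the extent that strong solvers generate the money. We now build a market in which weak solvers never obstruct one another, while fairness leaves room for only one strong solver.

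\begin{proposition}\label{prop:lower}
For every $k\ge3$ there is a binary environment with $k$ solvers, at most $3k^2/2$ orders, batches of $k$ orders, and $R\le2$, in which $\Gbar\ge(k+4)/3$ while every admissible mechanism has $W\le9/2$ and $V\le5/2$.
\end{proposition}

\begin{proof}
Each solver $i$ has an \emph{own} order $o_i$. Each unordered pair of solvers $\{i,\ell\}$ has a \emph{shared} order. Each ordered pair $(i,\ell)$ has a \emph{guarded} order $z_{i\ell}$. There are $k+\frac32k(k-1)\le\frac32k^2$ orders in total.

Solver $i$ can execute one batch. It consists of $o_i$ and, for each $\ell\ne i$, either $z_{i\ell}$ or the order shared with $\ell$; every such choice is available. The output is $1$ or $2$ on $o_i$, according to the solver's type, and zero elsewhere.

Let $\eta=1/(2k^2)$. On $z_{i\ell}$, a fixed solver other than $i$ and $\ell$ has stand-alone frontier $\eta$ regardless of its type. Solver $\ell$ also has frontier $\eta$ on this order when it is strong. All other stand-alone frontiers are zero. Assumption~\ref{ass:comp} holds, and $\sum_jb_j\le1/2$.

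The benchmark of $z_{i\ell}$ is positive exactly when $\ell$ is strong. In that case every eligible batch of solver $i$ contains the order shared with $\ell$. Two strong solvers would therefore both need their shared order. So $\nu\le1$, and Lemma~\ref{lem:rent} gives the bounds on $W$ and $V$.

Let $L$ be the number of weak solvers. Select all of them, and one strong solver if there is one. Let each selected solver $i$ use $z_{i\ell}$ when $\ell$ is weak and the shared order when $\ell$ is strong. These batches are eligible. They are disjoint because no two selected solvers are both strong. Thus
\[
L+2\cdot\one\{L<k\}-\tfrac12\ \le\ G\ \le\ L+2.
\]
Since $L$ is binomial with parameters $k$ and $1/3$, we get $\Gbar\ge k/3+52/27-1/2\ge(k+4)/3$. Finally, $\E[G^2]\le(k^2+14k+36)/9\le2(k+4)^2/9$, so $R\le2$.
\end{proof}

Part~(i) of the theorem follows by taking $k=\min\{m,d,\lfloor\sqrt{2n/3}\rfloor\}\ge3$. Indeed, $k+4\ge\sqrt{2/3}\,\min\{m,d,\sqrt n\}$ and $\frac{17}{3}\sqrt{2/3}>\frac92$.

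Neither fairness nor private information is costly by itself in this market. A designer who observed the benchmark could return all of $G$ to the traders. A designer who ignored fairness could assign each solver its own and its guarded orders, demand one unit, and obtain $V\ge k-1/2$. When the benchmark must be both elicited and respected, the traders' gain stays bounded however large the market becomes.

\section{Compensated auctions}\label{sec:mechanisms}

A solver has two reasons to misreport its stand-alone frontiers. It may want to protect its profit on individual orders, or to improve the prospects of its batches. We remove the first reason with a payment rule common to all our mechanisms. Let
\[
C_i(t)=\sum_j\Bigl(s_{ij}-\max_{\ell\ne i}s_{\ell j}\Bigr)^+
\]
be solver $i$'s profit in separate second-price auctions. Note that $\sum_iC_i(t)=\sum_j(b_j(t)-r_j(t))$.

\begin{defn}[Compensated mechanism]
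A direct mechanism is \emph{compensated} if, given reports $t$, it proceeds as follows.
\begin{itemize}
\item It selects for each solver an eligible plan $P_i\in\mathcal P_i$, possibly empty, and a \emph{fee} $f_i\in[0,w_t(P_i)]$. No order is used twice.
\item It assigns every other order individually to a solver with the highest reported frontier. All promised outputs equal the reported ones.
\item It pays solver $i$ the amount $\rho_i=C_i(t)+w_t(P_i)-f_i$.
\item It delivers $x_j=r_j(t)+\lambda(\hat y_j-r_j(t))$, where $\lambda\in[0,1]$ is chosen so that $\sum_j(x_j-r_j(t))=\sum_if_i$.
\end{itemize}
\end{defn}

We have $\hat y_j\ge r_j(t)$ for each $j$, and
\[
\sum_j\bigl(\hat y_j-r_j(t)\bigr)=\sum_i\bigl(C_i(t)+w_t(P_i)\bigr)=\sum_i\rho_i+\sum_if_i.
\]
So $\lambda$ exists, the deliveries are feasible, and the budget balances exactly. Payments are nonnegative. Whenever truthful reporting is an equilibrium, the mechanism is admissible, with $W\ge\sum_i\E w_t(P_i)$ and $V=\sum_i\E f_i$.

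\begin{lemma}\label{lem:comp}
In a compensated mechanism, let solver $i$ have type $t_i$, let its rivals report $t_{-i}$, and write $t=(t_i,t_{-i})$. Suppose that $i$ makes any feasible report, is charged the fee $f_i$, and executes its assigned batches using its true plan $P$. Then $P$ is eligible at $t$, and
\[
\pi_i\le C_i(t)+w_t(P)-f_i.
\]
If the report is truthful, then $\pi_i\ge C_i(t)+w_t(P_i)-f_i$.
\end{lemma}

The term $C_i(t)$ in these bounds does not depend on $i$'s report. It remains to choose plans and fees so that a solver cannot raise $w_t(P)-f_i$ by misreporting.

\subsection{The compensated batch auction}

The \emph{compensated batch auction} selects a solver $i$ with the highest $v_i(t)$, assigns it a plan attaining this gain, and charges it $f_i=\max_{\ell\ne i}v_\ell(t)$. All other plans are empty and all other fees are zero. Ties are broken by a fixed rule.

\begin{proposition}\label{prop:batch}
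The compensated batch auction is strategy-proof and admissible. At every profile its gain is
\[
\max_iv_i(t)\ \ge\ \frac{G(t)}{\min\{m,n/2\}}.
\]
\end{proposition}

\begin{proof}
A weaker report by solver $i$ weakly lowers every $b_j$ and $r_j$. It therefore weakly raises $v_\ell$ for each $\ell\ne i$, and with it the fee that $i$ pays if it wins. By Lemma~\ref{lem:comp}, the plan that $i$ uses has gain at most $v_i(t)$. Whether it wins or loses,
\begin{equation}\label{eq:batchIC}
w_t(P)-f_i\le\Bigl(v_i(t)-\max_{\ell\ne i}v_\ell(t)\Bigr)^+.
\end{equation}
Truthful reporting attains the right-hand side, so it is optimal by Lemma~\ref{lem:comp}. Finally, $G(t)$ is the sum of the gains of at most $\min\{m,n/2\}$ nonempty eligible plans.
\end{proof}

When only one solver may batch, all batches of rivals are competitors, and a solver is glad to disqualify them. By Proposition~\ref{prop:lower}, no mechanism can guarantee a share larger than $13.5/m$ in terms of the number of solvers alone. The same construction also gives $G(t)$ in full whenever $n\le3$.

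\subsection{The surrogate auction}

When solvers are many relative to the size of batches, a better guarantee requires several batch winners. A solver's stand-alone report must then be prevented from steering its rivals' assignments in its favor. At the same time, that report must be respected, because it enters the benchmark.

We use the reports differently in two steps. A random sample of solvers is \emph{active}. Orders are tentatively assigned by solving the first-best problem with the active solvers replaced by surrogates. Eligibility is then checked against the real reports of all solvers.

Fix $p\in(0,1)$. For each profile $u\in\prod_iT_i$, fix disjoint eligible plans $O_1(u),\dots,O_m(u)$ with total gain $G(u)$, all of whose batches have positive gain. Let $O(u)$ be the set of all these batches, and let $S_i(u)$ be the set of orders in $O_i(u)$.

A \emph{coupling} for solver $i$ is a distribution $\gamma_i$ on $T_i\times T_i$ with both marginals equal to $F_i$. Given couplings for all solvers, draw the pairs $(t_i,\sigma_i)\sim\gamma_i$ independently. We call $\sigma_i$ the \emph{surrogate} of $t_i$. Independently, put each solver in the active set $A$ with probability $p$, and let
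\[
u_i=\begin{cases}\sigma_i&\text{if }i\in A,\\ t_i&\text{otherwise.}\end{cases}
\]
The expected gain of type $\tau$ from being represented by $\sigma$ is
\[
K_i(\tau,\sigma)=\E\Bigl[\one\{i\in A\}\;v_i\bigl(S_i(\sigma,u_{-i});\,(\tau,t_{-i})\bigr)\Bigr].
\]
It depends on the couplings of the other solvers, but not on $\gamma_i$.

\begin{lemma}\label{lem:fixed}
There are couplings $\gamma_1,\dots,\gamma_m$ and nonnegative functions $U_i,\phi_i$ on $T_i$ such that, for every $i$:
\begin{enumerate}
\item[(a)] $\gamma_i$ maximizes $\sum_{\tau,\sigma}\gamma_i(\tau,\sigma)K_i(\tau,\sigma)$ among the couplings for solver $i$;
\item[(b)] $K_i(\tau,\sigma)-\phi_i(\sigma)\le U_i(\tau)$ for all $\tau,\sigma$, with equality if $\gamma_i(\tau,\sigma)>0$.
\end{enumerate}
\end{lemma}

Thus $\phi_i(\sigma)$ is a price for surrogate $\sigma$, and at these prices each type is content with the surrogates that the coupling gives it.

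The \emph{surrogate auction} is the following compensated mechanism. If a report lies outside the support, all plans are empty. Otherwise:
\begin{itemize}
\item Independently draw $\sigma_i\sim\gamma_i(\cdot\mid t_i)$ for each solver. Draw $A$ and form $u$.
\item Give each active solver a plan $P_i$ attaining $v_i(S_i(u);t)$. Inactive solvers receive empty plans.
\item Charge $f_i=\dfrac{\phi_i(\sigma_i)}{K_i(t_i,\sigma_i)}\,w_t(P_i)$, where $0/0=0$.
\end{itemize}
The sets $S_i(u)$ are disjoint, and Lemma~\ref{lem:fixed}(b) puts the fraction in $[0,1]$. The mechanism is therefore well defined.

The risk is that the real frontiers of the active solvers disqualify batches planned for the profile $u$. We have little control over the couplings, so we need a bound on this interference that holds for all of them.

\begin{lemma}\label{lem:tail}
Let $u$ and $\tilde t$ be random profiles, each with distribution $\prod_iF_i$, and with an arbitrary joint distribution. Let $X_j$ be the number of solvers whose stand-alone frontier for $j$ under $\tilde t$ exceeds $r_j(u)$. Let $Q$ be the probability measure with density $G(u)/\Gbar$. Then
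\[
\E_QX_j\le12\ln(5R)\quad\text{for every }j,\qquad \E_Q\max_jX_j\le12\ln(5nR).
\]
\end{lemma}

These bounds do not involve $m$. The benchmark $r_j(u)$ is near the top of one sample of independent frontiers, so few frontiers in a second sample exceed it, however the two samples are related. A batch of $d$ orders is thus threatened by about $d$ solvers, up to a logarithm. If $p$ is the reciprocal of that number, there is a constant probability that none of them is active.

\begin{proposition}\label{prop:surrogate}
For every $p$, truthful reporting is an equilibrium of the surrogate auction, and the auction is admissible. For a suitable $p$ it has
\[
W\ge\frac{\Gbar}{35\,d\ln(5nR)}.
\]
For a possibly different $p$, either it or the compensated batch auction has
\[
W\ge\frac{\Gbar}{35\sqrt{n\ln(5R)}}.
\]
\end{proposition}

Propositions~\ref{prop:batch} and~\ref{prop:surrogate} give the surplus bound in Theorem~\ref{thm:main}(ii). To pass the gains on to traders, we add an entry fee for the right to batch and collect it as a share of realized gains. A solver that declines the fee keeps its compensation $C_i$, so it still reveals its frontiers. The Appendix shows that a well-chosen fee loses only one further logarithmic factor.

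\section{Discussion and extensions}\label{sec:discussion}

\subsection{Mechanisms without rewards}

Compensated mechanisms may pay a solver that executes nothing. Say that a mechanism has \emph{no rewards} if, in every outcome,
\[
\rho_i\le\sum_{j\text{ executed by }i}(\hat y_j-x_j)\qquad\text{for all }i.
\]
A solver then earns only a spread on its own orders. \citet{CH} note that protocols pay rewards but leave them out of their model. Separate auctions, batch auctions, and their fair combinatorial auction all belong to this class. So do the mechanisms of Proposition~\ref{prop:known}.

\begin{proposition}\label{prop:rewards}
For every even $n$ there is an environment with $n$ orders, three solvers, and batches of two orders, in which every admissible mechanism with no rewards has $W\le4\Gbar/n$. In the same environment the compensated batch auction has $W=\Gbar$.
\end{proposition}

In the example, disclosure by one solver leaves just one eligible batch, and that batch takes away the solver's most profitable order. The profit at stake is tiny relative to the gain from the batch. Without rewards, however, the only way to preserve it is to forgo the batch. In this environment, every equilibrium of the fair combinatorial auction without rewards either violates the benchmark with positive probability or obtains at most a share $4/n$ of the fair gains.

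\subsection{A designer who does not know the environment}

The compensated batch auction needs no distributional information. The next result shows that the stronger guarantee for small batches cannot be obtained in the same way.

\begin{proposition}\label{prop:dominant}
For every $k\ge3$ there is a finite domain of types with $k^3+1$ solvers, at most $2k^3$ orders, and batches of two orders, with the following property. Consider any fair strategy-proof mechanism that, at each profile, has nonnegative payoffs and no deficit. At some profile with $G(t)>0$, its gain is at most $5G(t)/k$. The mechanism may be random, with payoffs, deficit, and gain evaluated in expectation over its randomization.
\end{proposition}

Such mechanisms thus lose a factor of order at least $n^{1/3}$ even when $d=2$. For unrestricted batches, their optimal loss as a function of $m$ is of order $m$. As a function of $n$ alone, Propositions~\ref{prop:lower} and~\ref{prop:batch} place it between order $\sqrt n$ and order $n$. We do not close this gap.

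\subsection{The logarithmic factor}

The term $d\ln(5nR)$ in Theorem~\ref{thm:main} cannot be replaced by a function of $d$ and $R$ alone.

\begin{proposition}\label{prop:log}
There is a constant $c>0$ such that, for infinitely many $n$, some environment with $n$ orders, $d=2$, and $R\le2$ has price at least $c\sqrt{\ln n}$.
\end{proposition}

We do not determine the exact power of the logarithm, or whether the dependence on $R$ is needed.

\subsection{Batches that fall below the solver's own frontier}

Without Assumption~\ref{ass:comp}, a solver's disclosure can disqualify its own batch, and no guarantee is possible. Take two orders and two solvers. Solver~2 has no batches and has frontier $\eta$ on order~2. Solver~1 is weak with probability $1/3$, in which case it has a batch with outputs $(1,0)$. Otherwise it is strong, with a batch $(2,0)$ and frontier $\eta$ on order~2. All other frontiers are zero.

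The strong type's batch is ineligible, so $\nu=0$. Lemma~\ref{lem:rent}, whose proof does not use Assumption~\ref{ass:comp}, gives $W\le\eta$. Since $\Gbar=(1-\eta)/3$, the price grows without bound as $\eta\to0$.

\section{Conclusion}

We have measured the cost of relying on solvers to supply the benchmark against which their own executions are judged. With two solvers, no surplus need be lost. In larger markets, the share of the fair gains from batching that can be guaranteed is the reciprocal of $\min\{m,d,\sqrt n\}$, up to logarithmic factors. No auction format, number of rounds, or self-financed reward scheme avoids this limit.

These are worst-case bounds, and a particular market may do much better. They nonetheless have two implications for design. A guarantee that does not deteriorate with the number of orders requires rewards, and it suffices to pay solvers for the profits that batching takes from them. And the case for several batch winners must rest on features of the market, such as small batches and predictable solvers, because the number of solvers alone does not support it.

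We have not addressed collusion, false identities, other equilibria of our mechanisms, or the cost of computing the surrogate auction. Finding a simple format with the same guarantee for small batches is a natural next step.

\appendix
\section*{Mathematical Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:known}]
Fix a vector $r$ that does not depend on the reports. For reports $t'$, let $\Omega(t')$ be the maximum of $\sum_{j\text{ assigned}}(\hat y_j-r_j)$ over assignments that promise reported outputs and have $\hat y_j\ge r_j$ for each assigned order. Define $\Omega(t'_{-i})$ in the same way without solver $i$. Choose a maximizer that assigns as many orders as possible, and pay $\rho_i=\Omega(t')-\Omega(t'_{-i})\ge0$.

Solver $i$'s payoff is the objective evaluated at its actual outputs and its rivals' promised outputs, minus $\Omega(t'_{-i})$. This is at most $\Omega(t_i,t'_{-i})-\Omega(t'_{-i})$, and truthful reporting attains that value. The mechanism is therefore strategy-proof.

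If the benchmark is observed, take $r=r(t)$. Under truthful reports every order is assigned, since an unassigned order could go to its best stand-alone solver. The gain is therefore $G(t)$. Deleting $i$'s orders leaves an assignment without $i$, so
\begin{equation}\label{eq:vcg}
\rho_i\le\sum_{j\text{ executed by }i}\bigl(\hat y_j-r_j(t)\bigr).
\end{equation}
Each summand is nonnegative. Withholding $\rho_i$ from these orders in proportion to the summands leaves each trader at least $r_j(t)$.

If $m=2$, take $r=0$ in the definition of $\Omega$, and let $t$ denote the reports. All orders are assigned. Every order executed by $i$ has $\hat y_j\ge s_{ij}\ge r_j(t)$. All batches are eligible, so the gain is $G(t)$. The other solver $\ell$ could keep its own assignment and also execute $i$'s orders individually. Since $s_{\ell j}\ge r_j(t)$, inequality \eqref{eq:vcg} holds again, and the same deliveries are fair.
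\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $t'=(t_i',t_{-i})$ be the reported profile. For an order $j$ in $P$ we have $y_j\ge\hat y_j\ge r_j(t')$, so at most one rival has a frontier above $y_j$. Also $y_j\ge s_{ij}$ by Assumption~\ref{ass:comp}. Hence $y_j\ge r_j(t)$, and $P$ is eligible at $t$.

Let $c_j=\max_{\ell\ne i}s_{\ell j}$. Then $b_j(t')=c_j+(s'_{ij}-c_j)^+$ and $b_j(t)=c_j+(s_{ij}-c_j)^+$. We compute the contribution of each order to $\pi_i+f_i$.
\begin{itemize}
\item An order in $P$ contributes
\[
(s'_{ij}-c_j)^++\bigl(\hat y_j-b_j(t')\bigr)+(y_j-\hat y_j)=y_j-c_j=(s_{ij}-c_j)^++y_j-b_j(t).
\]
\item An order that $i$ executes individually has $s'_{ij}\ge c_j$. It contributes $(s'_{ij}-c_j)+(s_{ij}-s'_{ij})=(s_{ij}-c_j)^+$.
\item Any other order contributes $(s'_{ij}-c_j)^+\le(s_{ij}-c_j)^+$.
\end{itemize}
Summing gives the upper bound. The lower bound for a truthful report is the inequality $\pi_i\ge\rho_i$.
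\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Consider the auxiliary game in which player $i$ chooses a coupling $\gamma_i$ and receives $\sum_{\tau,\sigma}\gamma_i(\tau,\sigma)K_i(\tau,\sigma)$. The strategy sets are nonempty compact polytopes, and the payoffs are multilinear. By Kakutani's theorem the game has a Nash equilibrium, which gives (a).

At this equilibrium, $\gamma_i$ solves a transportation problem with coefficients $K_i$. Linear programming duality and complementary slackness give real functions $U_i$ and $\phi_i$ satisfying (b). Add a constant to $U_i$ and subtract it from $\phi_i$ so that $\min_\sigma\phi_i(\sigma)=0$. Since $K_i\ge0$, applying (b) at a minimizer of $\phi_i$ shows that $U_i\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Fix $j$ and a real number $x\in(0,m]$. Let $\theta$ be the smallest nonnegative number with $\sum_i\pr\{s_{ij}>\theta\}\le x/2$. Then $\sum_i\pr\{s_{ij}\ge\theta\}\ge x/2$. If $\theta>0$, this follows from minimality by taking a limit from below. If $\theta=0$, the sum is $m$.

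Let $Y$ be the number of solvers whose frontier for $j$ under $u$ is at least $\theta$. Let $Z$ be the number whose frontier under $\tilde t$ exceeds $\theta$. Each is a sum of independent indicators, and $\E Y\ge x/2\ge\E Z$. By Markov's inequality,
\[
\pr\{Y\le1\}\le e\,\E e^{-Y}\le e\cdot e^{-(1-1/e)x/2},
\qquad
\pr\{Z\ge x\}\le2^{-x}\,\E2^{Z}\le e^{-(\ln2-1/2)x}.
\]
If $Y\ge2$, then $r_j(u)\ge\theta$ and so $X_j\le Z$. Both $(1-1/e)/2$ and $\ln2-1/2$ exceed $1/6$. A union bound, which needs no independence between $u$ and $\tilde t$, gives
\[
\pr\{X_j\ge x\}\le4e^{-x/6}.
\]
This also holds for $x>m$, where the probability is zero. Therefore
\[
\E e^{X_j/12}\le1+\int_0^\infty\tfrac1{12}e^{x/12}\cdot4e^{-x/6}\,dx=5,
\qquad
\E e^{\max_jX_j/12}\le5n.
\]
For any bounded random variable $H$, the inequalities of Jensen and Cauchy--Schwarz give
\[
\E_QH\le24\ln\E\Bigl[\frac{G(u)}{\Gbar}\,e^{H/24}\Bigr]\le12\ln\bigl(R\,\E e^{H/12}\bigr).
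\]
Apply this to $H=X_j$ and to $H=\max_jX_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surrogate}]
\emph{Step 1: incentives.} Let the rivals of $i$ report truthfully, and let type $\tau$ report a weaker type $\tau'\in T_i$. Condition on $\sigma_i=\sigma$. The variables $(A,u_{-i},t_{-i})$ have the distribution used to define $K_i$. The expected reported gain is thus $K_i(\tau',\sigma)$, and the expected fee is $\phi_i(\sigma)$. This includes the case $K_i(\tau',\sigma)=0$, in which Lemma~\ref{lem:fixed}(b) forces $\phi_i(\sigma)=0$.

The plan $P$ that the solver actually uses is empty unless $i\in A$, and it lies within $S_i(\sigma,u_{-i})$. By Lemma~\ref{lem:comp} it is eligible at $t=(\tau,t_{-i})$. Its conditional expected gain is therefore at most $K_i(\tau,\sigma)$. Using Lemma~\ref{lem:fixed}(b) and averaging over $\sigma$,
\begin{equation}\label{eq:IC}
\E\bigl[w_t(P)-f_i\bigr]\le U_i(\tau).
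\end{equation}
A report outside the support makes the left-hand side zero, so it also satisfies \eqref{eq:IC}. Under a truthful report, $(\tau,\sigma_i)$ lies in the support of $\gamma_i$, and so $\E[w_t(P_i)-f_i]=U_i(\tau)$. By Lemma~\ref{lem:comp}, truthful reporting is an equilibrium.

\emph{Step 2: a lower bound on surplus.} Under truthful reporting,
\[
W\ge\sum_i\sum_{\tau,\sigma}\gamma_i(\tau,\sigma)K_i(\tau,\sigma)\ge\sum_i\sum_\sigma F_i(\sigma)K_i(\sigma,\sigma).
\]
The second inequality is Lemma~\ref{lem:fixed}(a), applied to the coupling that matches each type with itself. The variable $u_i$ has distribution $F_i$ and is independent of $(A,u_{-i},t_{-i})$. Hence
\begin{equation}\label{eq:diag}
W\ge\sum_i\E\Bigl[\one\{i\in A\}\,v_i\bigl(S_i(u);(u_i,t_{-i})\bigr)\Bigr].
\end{equation}

Define an auxiliary profile $\tilde t$. For active $\ell$, let $\tilde t_\ell=t_\ell$. For inactive $\ell$, independently draw $\tilde t_\ell$ from the distribution of the first coordinate of $\gamma_\ell$, given that the second equals $u_\ell$. Conditional on any value of $A$, the pairs $(\tilde t_\ell,u_\ell)$ are independent with distributions $\gamma_\ell$. So $(\tilde t,u)$ is independent of $A$, and each of $\tilde t$ and $u$ has distribution $\prod_\ell F_\ell$. Define $X_j$ as in Lemma~\ref{lem:tail}, and for a batch $B=(S,y)$ let $X(B)=\sum_{j\in S}X_j$.

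Call a batch $B=(S,y)\in O_i(u)$ \emph{safe} if no active solver $\ell\ne i$ has, under $\tilde t$, a frontier above $r_j(u)$ for some $j\in S$. Given $(\tilde t,u)$, safety requires at most $X(B)$ specified solvers other than $i$ to be inactive. The conditional probability that $i$ is active and $B$ is safe is therefore at least $p(1-p)^{X(B)}$.

Suppose that $B$ is safe and $j\in S$. At the profile $(u_i,t_{-i})$, solver $i$ and the inactive solvers have the same frontiers for $j$ as under $u$. All remaining frontiers are at most $r_j(u)$. So neither $b_j$ nor $r_j$ is higher at this profile than at $u$. The batch $B$ is thus eligible at $(u_i,t_{-i})$, and its gain there is at least $w_u(B)$. The safe batches of $O_i(u)$ form a plan of type $u_i$ within $S_i(u)$. Substituting in \eqref{eq:diag},
\begin{equation}\label{eq:key}
W\ge\E\sum_{B\in O(u)}w_u(B)\,p(1-p)^{X(B)}.
\end{equation}

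In each of the next two steps we choose a number $D$ and set $p=1/(D+1)$, so that $p(1-p)^D\ge1/(e(D+1))$.

\emph{Step 3: the bound in $d$.} Let $D=12d\ln(5nR)$. We have $X(B)\le d\max_jX_j$. By \eqref{eq:key}, Jensen's inequality, and Lemma~\ref{lem:tail},
\[
W\ge p\,\Gbar\;\E_Q\bigl[(1-p)^{d\max_jX_j}\bigr]\ge p(1-p)^D\,\Gbar\ge\frac{\Gbar}{e(D+1)}.
\]
Since $d\ln(5nR)\ge2\ln10$, we have $e(D+1)\le35d\ln(5nR)$.

\emph{Step 4: the bound in $n$.} Let $D=\sqrt{12n\ln(5R)}$, which exceeds $6$. By Lemma~\ref{lem:tail}, $\E_Q\sum_jX_j\le D^2$. The event $\mathcal E=\{\sum_jX_j\le4D^2\}$ therefore has $Q$-probability at least $3/4$.

The batches in $O(u)$ are disjoint. On $\mathcal E$, at most $4D$ of them have $X(B)>D$, and each of these has gain at most $\max_iv_i(u)$. By \eqref{eq:key}, the batches with $X(B)\le D$ have expected total gain at most $e(D+1)W$. Let $W'=\E\max_iv_i$ be the surplus of the compensated batch auction. Then
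\[
\tfrac34\Gbar\le\E\bigl[G(u)\one_{\mathcal E}\bigr]\le e(D+1)W+4DW'\le7.5\,D\max\{W,W'\}.
\]
Thus $\max\{W,W'\}\ge\Gbar/(10D)$, and the claim follows from $10\sqrt{12}<35$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\omega=\Gbar/\alpha$. The proofs of Propositions~\ref{prop:batch} and~\ref{prop:surrogate} give an admissible compensated mechanism with $W\ge\sum_i\E w_t(P_i)\ge\omega$. This is the first claim. In that mechanism, let $U_i(t_i)=\E[w_t(P_i)-f_i\mid t_i]$ under truthful reporting. Every feasible report satisfies \eqref{eq:IC}; for the compensated batch auction this follows from \eqref{eq:batchIC}.

If $\sum_i\E f_i\ge\omega/2$, then $V\ge\omega/2$ and the second claim holds. Assume from now on that $\sum_i\E U_i\ge\omega/2$.

For $c>0$, modify the mechanism as follows. If a report is outside the support, make all plans empty. Otherwise compute plans and fees as before. If solver $i$'s report $t_i$ has $U_i(t_i)<c$, replace its plan by the empty plan and its fee by zero. If $U_i(t_i)\ge c$, raise its fee by
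\[
\frac{c}{U_i(t_i)}\bigl(w_t(P_i)-f_i\bigr).
\]
The result is a compensated mechanism. For any report of the second kind, the expected increase in the fee is exactly $c$. By \eqref{eq:IC}, no report gives type $\tau$ an expected gain net of fees above $(U_i(\tau)-c)^+$, and the truthful report gives exactly this amount. By Lemma~\ref{lem:comp}, the modified mechanism is admissible. It has $V\ge c\sum_i\pr\{U_i\ge c\}$.

Let $V^*$ be the maximum of this last expression over $c>0$, which exists because the type spaces are finite. For $0<c_0<c_1$, splitting the integral at $c_0$ and $c_1$ gives
\[
\frac\omega2\le\int_0^\infty\sum_i\pr\{U_i\ge c\}\,dc\le mc_0+V^*\ln\frac{c_1}{c_0}+\frac1{c_1}\sum_i\E[U_i^2].
\]
Since $0\le U_i\le\E[G\mid t_i]$ and $\alpha\le m$, we have $\E[U_i^2]\le R\Gbar^2\le Rm^2\omega^2$. Take $c_0=\omega/(8m)$ and $c_1=8Rm^3\omega$. The first and last terms on the right are then each at most $\omega/8$. Hence $V^*\ge\omega/(4\ln(64Rm^4))$.
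\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rewards}]
Let $n=2k$, with orders $o_h$ and $z_h$ for $h=1,\dots,k$. Let $\varepsilon>0$ be small. Constants in $O(\cdot)$ may depend on $k$ but not on the mechanism.
\begin{itemize}
\item Solver~1 has no batches and has equally likely types $0,1,\dots,k$. Type $0$ has frontier $2\varepsilon^2$ on every $o$-order and zero on every $z$-order. Type $h\ge1$ differs from type $0$ in having frontier $\varepsilon$ on $o_h$, and $\varepsilon^4$ on $z_{h'}$ for every $h'\ne h$.
\item Solver~2 has no batches and has frontier $\varepsilon^4$ on every $z$-order. With probability $1-\varepsilon$ it is \emph{low}, with frontier $\varepsilon^2$ on every $o$-order. Otherwise it is \emph{high}, with frontier $2\varepsilon^2$ on every $o$-order.
\item Solver~3 has zero stand-alone frontiers. It can execute any one of the batches $\{o_h,z_h\}$, with outputs $(1,0)$.
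\end{itemize}
The benchmark of each $o$-order equals solver~2's frontier. When solver~1 has type $0$, all batches are eligible. When it has type $h\ge1$, only batch $h$ is. Hence $G\ge1-2\varepsilon$ always. Only one solver has batches, so the compensated batch auction obtains $G$.

Take an admissible mechanism with no rewards. In equilibrium each solver's payoff is at most the sum of $y_j-r_j(t)$ over the orders it executes. The high type of solver~2 therefore earns at most $k\varepsilon^4$. By imitating the low type, it would earn at least $\varepsilon^2$ times the expected number of $o$-orders that the low type executes. That number is thus at most $k\varepsilon^2$. Conditional on solver~1 having type $0$, solver~2 executes some $o$-order with probability at most $\varepsilon+(k+1)k\varepsilon^2=O(\varepsilon)$.

Let $q_h$ and $q_h'$ be the probabilities that batch $h$ is executed when solver~1 has type $0$ and type $h$, respectively. Then $\sum_hq_h\le1$. The benchmark of $o_h$ is positive, so this order must be executed by solver~1, by solver~2, or in batch $h$. Type $0$ therefore executes it with probability at least $1-q_h-O(\varepsilon)$. By imitating type $0$, type $h$ earns at least $(\varepsilon-2\varepsilon^2)(1-q_h-O(\varepsilon))$. Its equilibrium payoff is at most $\varepsilon(1-q_h')+O(\varepsilon^2)$. It follows that $q_h'\le q_h+O(\varepsilon)$, and
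\[
W\le\frac{\sum_hq_h+\sum_hq_h'}{k+1}\le\frac2{k+1}+O(\varepsilon).
\]
For small $\varepsilon$ this is less than $2(1-2\varepsilon)/k\le4\Gbar/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dominant}]
There are $H=k(k^2-1)+1$ pairs of orders $\{o_h,z_h\}$. Let $\eta=1/H$. One solver has no batches and has frontier $\eta$ on every $z_h$. Each of the other $k^3$ solvers can have any of the following types, in which all unspecified frontiers are zero.
\begin{itemize}
\item \emph{Weak at $h$}: it has a single batch, on pair $h$, with outputs $(1,0)$.
\item \emph{Strong with block $J$}, where $J$ is a set of $k^2-1$ pairs: it has frontier $\eta$ on $z_h$ for $h\in J$, and can execute one batch, on any pair outside $J$, with outputs $(2,0)$.
\end{itemize}
Call a pair \emph{free} if it lies in no solver's block. A batch is eligible exactly when its pair is free.

A profile is \emph{closed} if $k$ solvers are strong with disjoint blocks, and the other $H-1$ are weak, one at each pair that is not free. It has one free pair. A profile is \emph{open} if $k-1$ solvers are strong with disjoint blocks, and the other $H$ are weak, one at each pair. It has $k^2$ free pairs.

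At a closed profile, any strong solver can report that it is weak at the free pair, and the reported profile is then open. Conversely, take an open profile and a solver that is weak at a free pair. Making it strong, with the other free pairs as its block, gives a closed profile. These operations are inverse to each other. Writing $N_c$ and $N_o$ for the numbers of closed and open profiles, we get $kN_c=k^2N_o$.

For an open profile $t'$ and a solver $i$ that is weak at a free pair, let $a(t',i)$ be the probability that $i$ executes its batch. At the corresponding closed profile, $i$ earns at least $a(t',i)$, since by misreporting it would obtain the weak type's payoff plus this amount. At a closed profile, total output is at most $2+H\eta=3$, and hence so are total payoffs. Summing over closed profiles,
\[
\sum_{t'\text{ open}}\ \sum_ia(t',i)\le3N_c=3kN_o.
\]
At some open profile, weak solvers therefore execute at most $3k$ batches in expectation. The gain at that profile is at most $3k+2(k-1)=5k-2$, whereas $G\ge k^2-1$. For $k\ge3$, we have $(5k-2)/(k^2-1)\le5/k$.
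\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Fix $k\ge2$. We construct a binary environment with $k^2$ solvers that may be weak or strong, and one further solver with no batches. For each set $I$ of $k+1$ of the former solvers, there is a pair of orders $\{o_I,z_I\}$. Each member of $I$ has a batch on this pair, with outputs $(1,0)$ if weak and $(2,0)$ if strong. A solver can execute at most one batch. The further solver has frontier $\eta$ on every $z_I$, and a strong solver $i$ has frontier $\eta$ on $z_I$ whenever $i\notin I$. All other frontiers are zero. Let $\delta=\sum_jb_j$, which we can make arbitrarily small by the choice of $\eta$.

Batches on pair $I$ are eligible exactly when $I$ contains all strong solvers. Let $Z$ be the number of strong solvers, and let $q=\pr\{Z\le k\}$. Then $\nu\le k$ if $Z\le k$, $\nu\le1$ if $Z=k+1$, and $\nu=0$ otherwise. Moreover,
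\[
\pr\{Z=k+1\}=\frac{2(k^2-k)}{k+1}\pr\{Z=k\}\le2kq.
\]
Thus $\E\nu\le3kq$, and Lemma~\ref{lem:rent} gives $W\le12kq+\delta$.

If $Z\le k$, choose a set $I_0$ of $k$ solvers that contains all the strong ones. Each of the remaining $k^2-k$ solvers $i$ can execute the pair $I_0\cup\{i\}$. So $\Gbar\ge(k^2-k-\delta)q$. For small $\delta$, the price is at least $(k-1)/13$.

For $\delta\le1$ we have $\Gbar\ge q\ge3^{-k^2}$. Since $G\le2k^2$, the dispersion is at most $M=2k^23^{k^2}$. Now take $M$ independent copies of this environment, with disjoint orders and solvers. The union is binary. Its values of $\Gbar$, $\E\nu$, and $\delta$ are $M$ times those of one copy, so Lemma~\ref{lem:rent} gives the same bound on the price. Its dispersion is at most $1+(M-1)/M\le2$. It has $n=2M\binom{k^2}{k+1}$ orders, so $\ln n=O(k^2)$. The claim follows by letting $k$ grow.
\end{proof}

\begin{thebibliography}{99}

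\bibitem[Bachu et~al.(2024)]{Bachu}
Bachu, B., X. Wan, and C.~C. Moallemi (2024). Quantifying price improvement in order flow auctions. arXiv:2405.00537.

\bibitem[Bei and Huang(2011)]{BH}
Bei, X. and Z. Huang (2011). Bayesian incentive compatibility via fractional assignments. In \emph{ACM-SIAM Symposium on Discrete Algorithms}. arXiv:1005.4244.

\bibitem[Canidio and Henneke(2024)]{CH}
Canidio, A. and F. Henneke (2024). Fair combinatorial auctions: Endogenous best execution in blockchain trade-intent markets. arXiv preprint, revised 2026.

\bibitem[Chitra et~al.(2024)]{Chitra}
Chitra, T., K. Kulkarni, M. Pai, and T. Diamandis (2024). An analysis of intent-based markets. arXiv:2403.02525.

\bibitem[Eden et~al.(2019)]{Eden}
Eden, A., M. Feldman, A. Fiat, K. Goldner, and A.~R. Karlin (2019). Combinatorial auctions with interdependent valuations: SOS to the rescue. In \emph{ACM Conference on Economics and Computation}. arXiv:1903.08384.

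\bibitem[Fotakis et~al.(2013)]{FKV}
Fotakis, D., P. Krysta, and C. Ventre (2013). Combinatorial auctions without money. arXiv:1310.0177.

\bibitem[Green and Laffont(1986)]{GL}
Green, J.~R. and J.-J. Laffont (1986). Partially verifiable information and mechanism design. \emph{Review of Economic Studies} 53(3), 447--456.

\bibitem[Hartline et~al.(2011)]{HKM}
Hartline, J.~D., R. Kleinberg, and A. Malekian (2011). Bayesian incentive compatibility via matchings. In \emph{ACM-SIAM Symposium on Discrete Algorithms}.

\bibitem[Hartline and Lucier(2010)]{HL}
Hartline, J.~D. and B. Lucier (2010). Bayesian algorithmic mechanism design. In \emph{ACM Symposium on Theory of Computing}.

\bibitem[Immorlica et~al.(2008)]{IMM}
Immorlica, N., M. Mahdian, and V.~S. Mirrokni (2008). Limitations of cross-monotonic cost-sharing schemes. \emph{ACM Transactions on Algorithms} 4(2).

\bibitem[Jehiel and Moldovanu(2001)]{JM}
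Jehiel, P. and B. Moldovanu (2001). Efficient design with interdependent valuations. \emph{Econometrica} 69(5), 1237--1259.

\bibitem[Lehmann et~al.(2002)]{LOS}
Lehmann, D., L.~I. O'Callaghan, and Y. Shoham (2002). Truth revelation in approximately efficient combinatorial auctions. \emph{Journal of the ACM} 49(5), 577--602.

\bibitem[Mailath and Postlewaite(1990)]{MP}
Mailath, G.~J. and A. Postlewaite (1990). Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies} 57(3), 351--367.

\bibitem[Myerson and Satterthwaite(1983)]{MS}
Myerson, R.~B. and M.~A. Satterthwaite (1983). Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory} 29(2), 265--281.

\bibitem[Yuminaga et~al.(2025)]{Yuminaga}
Yuminaga, Y., D. Chen, and D. Sui (2025). Execution welfare across solver-based DEXes. arXiv:2503.00738.

\bibitem[Zhang(2026)]{Zhang}
Zhang, R. (2026). Incentives and market structure in intent-based exchanges: Evidence from a solver-reward reform. arXiv:2607.21955.

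\end{thebibliography}

\end{document}
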